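# Lorentzian syzygies of polymatroidal ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a monomial ideal is polymatroidal exactly when its multigraded Betti numbers are the coefficients of a denormalized Lorentzian polynomial. This strengthens a theorem of Cid-Ruiz, Matherne and Shapiro, which describes where these numbers are nonzero. The same argument shows that Kálmán's interior polynomial of every polymatroid is log-concave. We also prove that the signless cave polynomial of every linear polymatroid is denormalized Lorentzian. This answers a question of Castillo, Cid-Ruiz, Mohammadi and Montaño for all multiplicity-free varieties.

## 1. Introduction

Let $P$ be a *polymatroid* on $[p]=\{1,\dots,p\}$, that is, a monotone submodular function $\operatorname{rk}\colon 2^{[p]}\to\mathbb N$ that vanishes on the empty set. Put $r=\operatorname{rk}([p])$ and fix a *cage* $\mathbf m\in\mathbb N^p$, so that $\operatorname{rk}(\{i\})\le m_i$ for all $i$. Let $I(P)$ be the set of $\mathbf n\in\mathbb N^p$ with $\sum_{j\in J}n_j\le\operatorname{rk}(J)$ for all $J\subseteq[p]$. We identify $P$ with its set of *bases*, the vectors $\mathbf n\in I(P)$ with $|\mathbf n|=r$. The *dual* of $P$ is $P^\vee=\mathbf m-P$. We call $P$ *linear* if, over some field, there is a subspace $L\subseteq V_1\oplus\dots\oplus V_p$ whose image in $\bigoplus_{j\in J}V_j$ has dimension $\operatorname{rk}(J)$ for all $J$.

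The monomials $\mathbf x^{\mathbf n}$ with $\mathbf n\in P$ generate the *polymatroidal ideal* $I_P\subseteq R=\Bbbk[x_1,\dots,x_p]$. We collect the multigraded Betti numbers of a monomial ideal $I\subseteq R$ in the polynomial
$$B_I(t_0,\mathbf t)=\sum_{i,\mathbf b}\beta_{i,\mathbf b}(I)\,t_0^{\,p-1-i}\,\mathbf t^{\mathbf b}.$$

The *Möbius function* $\mu_P\colon\mathbb N^p\to\mathbb Z$ is the finitely supported function for which $\sum_{\mathbf w\ge\mathbf n}\mu_P(\mathbf w)$ is $1$ if $\mathbf n\in I(P)$ and $0$ otherwise. Its generating function is the *cave polynomial* $\operatorname{cave}_P(\mathbf t)$ of [CMS]. We use the signless homogeneous version
$$C_P(t_0,\mathbf t)=\sum_{\mathbf n}|\mu_P(\mathbf n)|\,t_0^{\,r-|\mathbf n|}\,\mathbf t^{\mathbf n}.$$

Cid-Ruiz, Matherne and Shapiro [CMS, Theorem A] proved that the supports of $B_{I_P}$ and $C_P$ are polymatroids. This settled a conjecture of Bandari, Bayati and Herzog on homological shift ideals, and a conjecture of [CCMM] on the support of $\mu_P$.

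Our subject is the coefficients themselves. A homogeneous polynomial $\sum a_{\mathbf n}\mathbf t^{\mathbf n}$ of degree $d$ with nonnegative coefficients is *denormalized Lorentzian* if

- its support is empty or a polymatroid, and
- the matrix $(a_{\mathbf n+\mathbf e_j+\mathbf e_k})_{j,k}$ has at most one positive eigenvalue for every exponent vector $\mathbf n$ with $|\mathbf n|=d-2$.

Equivalently, $\sum a_{\mathbf n}\mathbf t^{\mathbf n}/\mathbf n!$ is Lorentzian [BH, Theorem 2.25]. The theorem of [CMS] gives the first condition for $B_{I_P}$ and $C_P$, and that paper ends with a computer check of the Lorentzian property in one example. This leaves two questions.

**Question 1.1.** Is $B_{I_P}$ always denormalized Lorentzian?

**Question 1.2** (Castillo, Cid-Ruiz, Mohammadi, Montaño [CCMM, Question 7.21], as reformulated in [EL]). Is $C_P$ always denormalized Lorentzian?

The polynomials $B_{I_P}$ and $C_{P^\vee}$ have the same coefficients with the exponents reversed. Reversal does not preserve the Lorentzian property in general, so the questions are different. Eur and Larson [EL] answered Question 1.2 when $\operatorname{rk}(\{i\})=r$ for some $i$, and they treat matroids in [EL, Remark 3.5]. For a multiplicity-free variety in a product of projective spaces, their hypothesis says that the projection to one factor is generically finite onto its image. We know of no earlier general result on Question 1.1.

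We also consider a one-variable invariant. For $\mathbf n\in P$ put
$$A(\mathbf n)=\{i\in[p]\mid \mathbf n-\mathbf e_i+\mathbf e_j\in P\text{ for some }j>i\}.$$
Kálmán's *interior polynomial* of $P$ is $\sum_{\mathbf n\in P}z^{|A(\mathbf n)|}$, and the *exterior polynomial* of $P$ is the interior polynomial of $P^\vee$ [Ka]. For matroids, their coefficients are log-concave by [ADH, BST]. For polymatroids, unimodality of a range of the coefficients is proved in [GJMY].

**Theorem A.**

1. *A nonzero monomial ideal $I\subseteq R$ is polymatroidal if and only if $B_I$ is denormalized Lorentzian. In particular, the Betti numbers of every polymatroidal ideal satisfy*
$$\beta_{i,\mathbf b}^2\ge\beta_{i,\mathbf b+\mathbf e_j-\mathbf e_k}\,\beta_{i,\mathbf b-\mathbf e_j+\mathbf e_k}\qquad\text{and}\qquad\beta_{i,\mathbf b}^2\ge\beta_{i-1,\mathbf b-\mathbf e_j}\,\beta_{i+1,\mathbf b+\mathbf e_j}.$$

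2. *The coefficients of the interior and exterior polynomials of every polymatroid are log-concave with no internal zeros. So is the sequence $(h_j)$ defined from the total Betti numbers by $\sum_i\beta_i(I_P)z^i=\sum_jh_j(1+z)^j$.*

3. *If $P$ is linear over some field, or is a matroid, then $C_P$ is denormalized Lorentzian.*

4. *Let $X\subseteq\mathbb P^{m_1}\times\dots\times\mathbb P^{m_p}$ be an irreducible variety of dimension $r$ over an algebraically closed field. Suppose that $X$ is multiplicity-free, that is, all its multidegrees are $0$ or $1$. Write $[\mathcal O_X]=\sum_{\mathbf n}c_{\mathbf n}[\mathcal O_{\mathbb P^{n_1}\times\dots\times\mathbb P^{n_p}}]$. Then both*
$$\sum_{\mathbf n}|c_{\mathbf n}|\,t_0^{\,r-|\mathbf n|}\,\mathbf t^{\mathbf n}\qquad\text{and}\qquad\sum_{\mathbf n}|c_{\mathbf n}|\,t_0^{\,|\mathbf n|}\,\mathbf t^{\mathbf m-\mathbf n}$$
*are denormalized Lorentzian.*

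Part (1) answers Question 1.1, and taking supports recovers both conjectures settled in [CMS]. Its inequalities are sharp, since every nonzero multigraded Betti number of $(x_1,\dots,x_p)$ equals $1$. By [KP], part (2) implies that the $h^*$-vector of the root polytope of every connected bipartite graph is log-concave. Part (4) removes the hypothesis of Eur and Larson for multiplicity-free varieties. We claim no novelty for the matroid case of (3).

We do not settle Question 1.2 for arbitrary nonlinear polymatroids. For these, part (1) shows that all $2\times2$ principal minors of the relevant matrices have the required sign, and Proposition 2.9 gives the Lorentzian property for a binomial transform of $C_P$.

For (1) and (2), we write $C_P$ as an equivariant integral over the permutohedral variety. We then reduce its coefficients to intersection numbers covered by a theorem of Berget, Eur, Spink and Tseng [BEST]. For (3), we construct an irreducible variety with multidegrees $|\mu_P(\mathbf n)|$, in the spirit of the conormal varieties behind [ADH].

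## 2. Proofs of the results

For $J\subseteq[p]$ we write $\mathbf e_J=\sum_{j\in J}\mathbf e_j$. We use two groups of known facts.

**Remark 2.1.** Lorentzian polynomials are closed under partial derivatives and under setting a variable to zero [BH, §2]. Hence, if $f$ is denormalized Lorentzian, so is the coefficient in $f$ of any power of a variable, and so is the quotient of $f$ by a monomial dividing it. The product of $f$ with a monomial is also denormalized Lorentzian [BH, Corollary 3.8].

**Remark 2.2.** The identity in [CMS, Theorem A(ii)] reads
$$\sum_{\mathbf n}\mu_P(\mathbf n)\mathbf t^{\mathbf n}=\sum_{\mathbf n\in P}\mathbf t^{\mathbf n}\prod_{i\in A(\mathbf n)}(1-t_i^{-1}).$$
Thus $|\mu_P(\mathbf n)|=(-1)^{r-|\mathbf n|}\mu_P(\mathbf n)$ and
$$C_P(t_0,\mathbf t)=\sum_{\mathbf n\in P}\mathbf t^{\mathbf n-\mathbf e_{A(\mathbf n)}}\prod_{i\in A(\mathbf n)}(t_i+t_0).\tag{1}$$
The $K$-polynomial of $I_P$ is $\mathbf t^{\mathbf m}\operatorname{cave}_{P^\vee}(\mathbf t^{-1})$ [CMS, Theorem A(iii)], and $I_P$ has a linear resolution [HH, Theorem 12.6.2]. Therefore
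$$\sum_{i,\mathbf b}\beta_{i,\mathbf b}(I_P)\,z^i\,\mathbf t^{\mathbf b}=\mathbf t^{\mathbf m}\,C_{P^\vee}(z,\mathbf t^{-1}).\tag{2}$$
These identities do not depend on the support theorem of [CMS], which we do not use.

**Definition 2.3.** Let $\sigma=(\sigma(1),\dots,\sigma(|E|))$ be an ordering of a nonempty finite set $E$. Put
$$\Delta_\sigma(\mathbf t)=\prod_{k=1}^{|E|-1}\big(t_{\sigma(k)}-t_{\sigma(k+1)}\big).$$
For a polymatroid $Q$ on $E$, the *greedy base* $\mathbf v^\sigma(Q)$ has coordinates
$$v^\sigma_{\sigma(k)}(Q)=\operatorname{rk}_Q\{\sigma(1),\dots,\sigma(k)\}-\operatorname{rk}_Q\{\sigma(1),\dots,\sigma(k-1)\}.$$
We write $U$ for the uniform matroid of rank $p-1$ on $[p]$. Its greedy bases are $\mathbf v^\sigma(U)=\mathbf e_{[p]}-\mathbf e_{\sigma(p)}$.

**Proposition 2.4.** *Summing over all orderings of $[p]$, we have*
$$C_P(t_0,\mathbf t)=\sum_\sigma\frac{\mathbf t^{\mathbf v^\sigma(P)}\prod_{i\ne\sigma(p)}(t_i+t_0)}{\Delta_\sigma(\mathbf t)}.$$

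*Proof.* Let $D\subseteq\mathbb R^p$ be the polyhedron defined by $\sum_{j\in J}y_j\le\operatorname{rk}(J)$ for all $J$. By monotonicity, $\mathbf n\in\mathbb Z^p$ lies in $D$ exactly when its positive part lies in $I(P)$. So $\mathbf n\mapsto\sum_{\mathbf w\ge\mathbf n}\mu_P(\mathbf w)$ is the indicator function of $D$ on all of $\mathbb Z^p$. This means
$$\operatorname{cave}_P(\mathbf t)=\prod_{i=1}^p(1-t_i^{-1})\sum_{\mathbf n\in D\cap\mathbb Z^p}\mathbf t^{\mathbf n}.$$

The normal fan of $D$ has support $\mathbb R_{\ge0}^p$. By the greedy algorithm, every linear functional in the unimodular cone $\{w_{\sigma(1)}\ge\dots\ge w_{\sigma(p)}\ge0\}$ attains its maximum on $D$ at $\mathbf v^\sigma(P)$. The polar of this cone is generated by $-\mathbf e_{\sigma(p)}$ and the vectors $\mathbf e_{\sigma(k+1)}-\mathbf e_{\sigma(k)}$. Brion's formula for pointed rational polyhedra, with the normal cones triangulated in this way (see [BP, §§2–4]), gives
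$$\sum_{\mathbf n\in D\cap\mathbb Z^p}\mathbf t^{\mathbf n}=\sum_\sigma\frac{\mathbf t^{\mathbf v^\sigma(P)}}{(1-t_{\sigma(p)}^{-1})\prod_{k<p}(1-t_{\sigma(k+1)}/t_{\sigma(k)})}.$$
Hence $\operatorname{cave}_P(\mathbf t)=\sum_\sigma\mathbf t^{\mathbf v^\sigma(P)}\prod_{i\ne\sigma(p)}(t_i-1)/\Delta_\sigma(\mathbf t)$. Now use $C_P(t_0,\mathbf t)=(-t_0)^r\operatorname{cave}_P(-\mathbf t/t_0)$. ∎

We prove a Lorentzian property for a general class of such sums.

**Definition 2.5.** Let $\mathcal T=(Q_1,\dots,Q_k;\,Q'_1,\dots,Q'_l)$ be a tuple of polymatroids on $E$. Define
$$\varphi_\sigma(\mathbf t)=\prod_{e\in E}\ \prod_{a=1}^k(1+x_at_e)^{v_e^\sigma(Q_a)}\prod_{b=1}^l(1-z_bt_e)^{-v^\sigma_e(Q'_b)},\qquad\Phi_{\mathcal T}(\mathbf t)=\sum_\sigma\frac{\varphi_\sigma(\mathbf t)}{\Delta_\sigma(\mathbf t)}.$$
We regard both as power series in new variables $x_a$ and $z_b$.

Swapping adjacent entries $e,e'$ of $\sigma$ preserves $v_e^\sigma+v_{e'}^\sigma$ and all other coordinates of a greedy base. So each coefficient of $(\varphi_\sigma)_\sigma$ is a continuous piecewise polynomial on the braid fan, whose chambers are $\{t_{\sigma(1)}\ge t_{\sigma(2)}\ge\cdots\}$. Such functions form the equivariant Chow ring of the permutohedral variety $X_E$, and $\Phi_{\mathcal T}$ is the localization formula for the equivariant integral [BEST, §2]. In particular, every coefficient of $\Phi_{\mathcal T}$ is a polynomial in $\mathbf t$, and $\Phi_{\mathcal T}(\mathbf 0)$ is the ordinary integral over $X_E$.

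For a matroid $M$, the products $\prod_e(1+xt_e)^{v_e^\sigma(M)}$ and $\prod_e(1-zt_e)^{1-v_e^\sigma(M)}$ represent the Chern polynomials of the tautological classes $\mathcal S_M^\vee$ and $\mathcal Q_M$ [BEST, §3]. The global factor $\prod_e(1-zt_e)$ equals $1$ in the ordinary Chow ring. We can therefore state our main input as follows.

**Theorem 2.6** ([BEST, Theorem 9.13]). *If $\mathcal T=(M_1,\dots,M_k;M_1',\dots,M_l')$ consists of matroids on $E$, then*
$$\Phi_{\mathcal T}(\mathbf 0)=\int_{X_E}\prod_a\Big(\sum_ic_i(\mathcal S_{M_a}^\vee)\,x_a^i\Big)\prod_b\Big(\sum_jc_j(\mathcal Q_{M'_b})\,z_b^j\Big)$$
*is denormalized Lorentzian.*

We extend this first to polymatroids, and then from the constant term to all coefficients in $\mathbf t$.

**Lemma 2.7.** *$\Phi_{\mathcal T}(\mathbf 0)$ is denormalized Lorentzian for every tuple $\mathcal T$ of polymatroids on $E$.*

*Proof.* Choose $c\ge1$ bounding the ranks of all singletons in all members of $\mathcal T$. Put $S_e=\{e\}\times[c]$ and $\widetilde E=\bigsqcup_eS_e$. Each member $Q$ of $\mathcal T$ has a multisymmetric lift [EL, §2.1]. This is a matroid $\widetilde Q$ on $\widetilde E$ in which $\bigcup_{e\in J}S_e$ has rank $\operatorname{rk}_Q(J)$ for all $J\subseteq E$.

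The diagonal inclusion $\mathbb R^E\subseteq\mathbb R^{\widetilde E}$ makes the braid fan of $E$ a subfan of the braid fan of $\widetilde E$. It induces a toric morphism $\iota\colon X_E\to X_{\widetilde E}$, and $\iota^*$ restricts piecewise polynomials to $\mathbb R^E$.

The chamber of $\sigma$ lies in the chamber of any ordering $\tilde\sigma$ that lists the blocks $S_e$ consecutively in the order $\sigma$. For such an ordering,
$$\sum_{f\in S_e}v_f^{\tilde\sigma}(\widetilde Q)=v_e^\sigma(Q).$$
Thus $\iota^*$ takes the integrand of the lifted tuple to the integrand of $\mathcal T$.

Let $\Pi$ be the direct sum of the rank-one uniform matroids on the sets $S_e$. Its Bergman fan is the diagonal subfan, so $\iota_*[X_E]$ is its Bergman class. By [BEST, Theorem C], this class equals $c_{|\widetilde E|-|E|}(\mathcal Q_\Pi)$.

Append $\Pi$ to the second list of the lifted tuple, with variable $z_0$. By the projection formula, $\Phi_{\mathcal T}(\mathbf 0)$ is the coefficient of $z_0^{|\widetilde E|-|E|}$ in the resulting polynomial of Theorem 2.6. Apply Remark 2.1. ∎

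For $\mathbf N\in\mathbb N^p$, let $\mathcal R_{\mathbf N}$ be the linear operator that sends $\mathbf t^{\mathbf n}$ to $\mathbf s^{\mathbf N-\mathbf n}$ if $\mathbf n\le\mathbf N$, and to $0$ otherwise.

**Proposition 2.8.** *For every tuple $\mathcal T$ of polymatroids on $[p]$ and every $\mathbf N\in\mathbb N^p$, the polynomial $\mathcal R_{\mathbf N}\Phi_{\mathcal T}$ in the variables $\mathbf s,\mathbf x,\mathbf z$ is denormalized Lorentzian.*

*Proof.* The argument imitates the approximation of equivariant cohomology by products of projective spaces. Let $E=E_1\sqcup\dots\sqcup E_p$ with $|E_i|=N_i+1$, and let $\pi\colon E\to[p]$ send $E_i$ to $i$. Form a tuple $\mathcal T'$ on $E$ as follows.

- Replace each member $Q$ of $\mathcal T$ by the polymatroid $J\mapsto\operatorname{rk}_Q(\pi(J))$.
- For each $i$, append the matroid $J\mapsto\min(1,|J\cap E_i|)$ to the second list, with variable $s_i$.

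By Lemma 2.7, it suffices to show that $\Phi_{\mathcal T'}(\mathbf 0)=\mathcal R_{\mathbf N}\Phi_{\mathcal T}$.

Use variables $(u_e)_{e\in E}$ for $\mathcal T'$. An ordering $\tau$ of $E$ determines the first element $f_i$ of each $E_i$, and the ordering $\sigma$ of $[p]$ in which these elements appear. The numerator of the $\tau$-term of $\Phi_{\mathcal T'}$ is
$$\varphi_\sigma(u_{f_1},\dots,u_{f_p})\prod_i(1-s_iu_{f_i})^{-1},$$
which depends only on $(\mathbf f,\sigma)$.

The orderings that give $(\mathbf f,\sigma)$ arise from $(f_{\sigma(1)},\dots,f_{\sigma(p)})$ by inserting the remaining elements one at a time, each $e\in E_i$ anywhere after $f_i$. Inserting $e$ between consecutive entries $g,g'$ multiplies $1/\Delta$ by
$$\frac{u_g-u_{g'}}{(u_g-u_e)(u_e-u_{g'})}=\frac1{u_g-u_e}-\frac1{u_{g'}-u_e}.$$
Inserting it after the last entry $g$ multiplies $1/\Delta$ by $1/(u_g-u_e)$. The sum over the allowed positions telescopes to $1/(u_{f_i}-u_e)$. (This is a case of Greene's identity [Gr].) Therefore
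$$\Phi_{\mathcal T'}(\mathbf u)=\sum_{\mathbf f\in E_1\times\dots\times E_p}\frac{\Phi_{\mathcal T}(u_{f_1},\dots,u_{f_p})\prod_i(1-s_iu_{f_i})^{-1}}{\prod_i\prod_{e\in E_i\setminus\{f_i\}}(u_{f_i}-u_e)}.$$

By Lagrange interpolation, $\sum_{f\in E_i}u_f^{\,d}\big/\prod_{e\in E_i\setminus\{f\}}(u_f-u_e)$ is the complete homogeneous symmetric polynomial of degree $d-N_i$. Its value at $\mathbf u=\mathbf 0$ is $1$ if $d=N_i$ and $0$ otherwise. So $\Phi_{\mathcal T'}(\mathbf 0)$ is the coefficient of $\mathbf t^{\mathbf N}$ in $\Phi_{\mathcal T}(\mathbf t)\prod_i(1-s_it_i)^{-1}$. This coefficient is $\mathcal R_{\mathbf N}\Phi_{\mathcal T}$. ∎

The next proof uses a change of variables of the kind that underlies the exceptional Hirzebruch–Riemann–Roch formula of [BEST]. We set $\binom{-1}{0}=1$.

**Proposition 2.9.** *For every polymatroid $P$ with cage $\mathbf m$, the polynomial*
$$\sum_{\mathbf 0\le\mathbf n\le\mathbf w\le\mathbf m}|\mu_P(\mathbf w)|\prod_{i=1}^p\binom{m_i-n_i-1}{w_i-n_i}\,z^{\,r-|\mathbf n|}\,\mathbf s^{\mathbf n}$$
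*is denormalized Lorentzian. If $\mathbf m=(1,\dots,1)$, it equals $C_P(z,\mathbf s)$.*

*Proof.* Put $g_i=t_i/(1-zt_i)$, so that $g_i^{-1}=t_i^{-1}-z$. By the binomial series, the displayed polynomial is $\mathcal R_{\mathbf m}$ applied to
$$\mathbf g^{\mathbf m}C_P(z,\mathbf g^{-1})=\sum_{\mathbf w}|\mu_P(\mathbf w)|\,z^{r-|\mathbf w|}\,\mathbf g^{\mathbf m-\mathbf w}.$$
If $\tau$ is the reverse of $\sigma$, then $\mathbf m-\mathbf v^\sigma(P)=\mathbf v^\tau(P^\vee)$ and
$$\Delta_\sigma(\mathbf g^{-1})=\Delta_\sigma(\mathbf t^{-1})=\frac{\Delta_\tau(\mathbf t)}{\prod_{i\ne\sigma(p)}t_i\,\prod_{i\ne\tau(p)}t_i}.$$
Proposition 2.4 now gives
$$\mathbf g^{\mathbf m}C_P(z,\mathbf g^{-1})=\sum_\tau\frac{\mathbf g^{\mathbf v^\tau(P^\vee)}\prod_{i\ne\tau(p)}t_i}{\Delta_\tau(\mathbf t)}.$$
This is the coefficient of $x_1^{|\mathbf m|-r}x_2^{p-1}$ in $\Phi_{(P^\vee,U;\,P^\vee)}$. The first claim follows from Proposition 2.8 and Remark 2.1. If all $m_i=1$, only the terms with $\mathbf w=\mathbf n$ survive. ∎

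We turn to linear polymatroids.

**Setup 2.10.** Let $L\subseteq V_1\oplus\dots\oplus V_p$ realize $P$ over a field $K$, which we may take algebraically closed. Since $C_P$ does not depend on the cage, we put $m_i=\dim V_i$ and enlarge $V_1$ so that $|\mathbf m|>r$. Set
$$\widehat L=K\oplus L,\qquad\widehat V_i=K\oplus V_i,\qquad\pi_i\colon\widehat L\to\widehat V_i,\quad(y_0,y)\mapsto(y_0,y_i).$$
Embed $L$ in $\mathbb P(\widehat L)\times\prod_i\mathbb P(\widehat V_i)$ through the charts $y_0=1$, and let $W$ be its closure. Let $Y$ be the image of $W$ in $\prod_i\mathbb P(\widehat V_i)$.

A point of $W$ is a tuple of lines $(\ell,\xi_1,\dots,\xi_p)$ with $\pi_i(\ell)\subseteq\xi_i$, since this closed condition holds on $L$. Both $W$ and $Y$ contain $L$ as a dense open subset, and $W\setminus L$ maps onto $Y\setminus L$.

Let $\mathcal H_0,\mathcal H_1,\dots,\mathcal H_p$ be the pullbacks of $\mathcal O(1)$ to $W$, with first Chern classes $H_0,\dots,H_p$. The maps $\ell\to\xi_i$ dualize to maps $\mathcal H_i\to\mathcal H_0$. Their sum is surjective because $(\pi_1,\dots,\pi_p)$ is injective. Hence
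$$\mathcal F=\ker\big(\mathcal H_1\oplus\dots\oplus\mathcal H_p\to\mathcal H_0\big)$$
is a vector bundle of rank $p-1$ on $W$.

**Lemma 2.11.** *For $|\mathbf n|\le r$ we have $\int_WH_1^{n_1}\cdots H_p^{n_p}\,c_{r-|\mathbf n|}(\mathcal F)=|\mu_P(\mathbf n)|$.*

*Proof.* We first recall the multidegrees of $W$ (compare [Li]). General hyperplanes representing $H_0^{r-|\mathbf w|}H_1^{w_1}\cdots H_p^{w_p}$ have no common point on $W\setminus L$, which has dimension less than $r$. On $L$ they are $r$ affine-linear equations with general constant terms. They define one reduced point if their linear parts are independent, and no point otherwise. By Rado's theorem, the linear parts are independent exactly when $\mathbf w\in I(P)$.

Since $c(\mathcal F)=(1+H_0)^{-1}\prod_{i\ge1}(1+H_i)$, the integral in the statement equals
$$(-1)^{r-|\mathbf n|}\sum_{J\subseteq[p],\ \mathbf n+\mathbf e_J\in I(P)}(-1)^{|J|}.$$
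The sum is $\mu_P(\mathbf n)$ by Möbius inversion on $\mathbb N^p$, and Remark 2.2 gives its sign. ∎

The bundle $\mathcal F$ need not be nef, so Lemma 2.11 does not by itself give the Lorentzian property. The next estimate shows that its failure to be globally generated on $W\setminus L$ does not affect the intersection numbers we need. For $\xi=(\xi_1,\dots,\xi_p)\in Y$ put
$$K_\xi=\{v\in\widehat L\mid\pi_i(v)\in\xi_i\text{ for all }i\}.$$
This space is nonzero, because $\xi$ lifts to $W$.

**Lemma 2.12.** *For each $d\ge1$, the set of $\xi\in Y\setminus L$ with $\dim K_\xi=d$ has dimension at most $r-d$.*

*Proof.* Split the set into constructible pieces according to $J=\{i\mid\pi_i(K_\xi)\ne0\}$, and fix $J$. Some line $\xi_j$ lies in $\{y_0=0\}$, so $y_0$ vanishes on $K_\xi$. Therefore $K_\xi$ is contained in
$$L^J=\{y\in L\mid y_i=0\text{ for }i\notin J\},\qquad\dim L^J=r-\operatorname{rk}([p]\setminus J).$$
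Consider the morphism
$$\{y\in L^J\mid y_i\ne0\text{ for }i\in J\}\longrightarrow\prod_{i\in J}\mathbb P(V_i).$$
Its fiber over $(\xi_i)_{i\in J}$ is a nonempty open subset of $K_\xi$, so it has dimension $d$. Hence $(\xi_i)_{i\in J}$ varies in a set of dimension at most $\dim L^J-d$.

The remaining coordinates $(\xi_i)_{i\notin J}$ lie in the closure of the projection of $L$, which has dimension $\operatorname{rk}([p]\setminus J)$. The two bounds add up to $r-d$. ∎

**Proposition 2.13.** *If $P$ is linear, then $C_P$ is denormalized Lorentzian.*

*Proof.* Let $\Lambda=\ker\big(\bigoplus_i\widehat V_i^*\to\widehat L^*\big)$, which has dimension $|\mathbf m|+p-r-1$. Each $\lambda\in\Lambda$ gives a section $(\lambda_i|_{\xi_i})_i$ of $\mathcal F$. We obtain a section of $\mathcal F\boxtimes\mathcal O(1)$ on $W\times\mathbb P(\Lambda)$. Let $Z'$ be its zero scheme, let $\zeta$ be the hyperplane class of $\mathbb P(\Lambda)$, and put $\delta=|\mathbf m|-1$.

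Over $L$, the sections $(a_1y_0,\dots,a_py_0)$ with $\sum a_i=0$ already generate $\mathcal F$. So the part of $Z'$ over $L$ is a $\mathbb P^{|\mathbf m|-r-1}$-bundle. Its closure $Z$ is an irreducible projective variety of the expected dimension $\delta$. The localized top Chern class [Fu, Proposition 14.1] gives
$$c_{p-1}\big(\mathcal F\boxtimes\mathcal O(1)\big)\cap[W\times\mathbb P(\Lambda)]=[Z]+\gamma,\tag{3}$$
where $\gamma$ is a $\delta$-cycle supported on the part $Z''$ of $Z'$ over $W\setminus L$.

We claim that the image of $Z''$ in $Y\times\mathbb P(\Lambda)$ has dimension less than $\delta$. Its fiber over $\xi\in Y\setminus L$ is the projectivized kernel of $\Lambda\to\bigoplus_i\xi_i^*$. The annihilator of $\Lambda$ in $\bigoplus_i\widehat V_i$ is $\widehat L$, so the cokernel of this map is dual to $K_\xi$. If $\dim K_\xi=d$, the fiber therefore has dimension $|\mathbf m|-r-2+d$. By Lemma 2.12, the image has dimension at most
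$$(r-d)+(|\mathbf m|-r-2+d)=\delta-1.$$

So $\gamma$ pushes forward to zero on $Y\times\mathbb P(\Lambda)$. The classes $H_1,\dots,H_p,\zeta$ are pulled back from that variety. Intersect (3) with a monomial in these classes, and expand $c_{p-1}(\mathcal F\boxtimes\mathcal O(1))=\sum_jc_j(\mathcal F)\zeta^{p-1-j}$. For $|\mathbf n|\le r$, Lemma 2.11 gives
$$\int_ZH_1^{n_1}\cdots H_p^{n_p}\,\zeta^{\delta-|\mathbf n|}=\int_WH_1^{n_1}\cdots H_p^{n_p}\,c_{r-|\mathbf n|}(\mathcal F)=|\mu_P(\mathbf n)|.$$
For $|\mathbf n|>r$ the left side vanishes.

The volume polynomial of nef divisors on an irreducible projective variety over an algebraically closed field is Lorentzian [BH, Theorem 4.6]. Applied to $\zeta,H_1,\dots,H_p$ on $Z$, this says that $t_0^{\delta-r}C_P$ is denormalized Lorentzian. By Remark 2.1, so is $C_P$. ∎

Now let $X$ be as in Theorem A(4). The vectors $\mathbf n$ at which its multidegree is $1$ form a polymatroid $P_X$, and $\operatorname{rk}_{P_X}(J)$ is the dimension of the image of $X$ under the projection $\operatorname{pr}_J$ to $\prod_{j\in J}\mathbb P^{m_j}$. By results of Brion and Knutson, $c_{\mathbf n}=\mu_{P_X}(\mathbf n)$. See [EL, §2.3] for these statements.

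**Lemma 2.14.** *The polymatroid $P_X$ is linear.*

*Proof.* For a smooth point $x\in X$, let $P_x$ be the polymatroid of the subspace $T_xX\subseteq\bigoplus_iT_{x_i}\mathbb P^{m_i}$. It has rank $r$, and $\operatorname{rk}_{P_x}(J)$ is the rank of the differential of $\operatorname{pr}_J|_X$ at $x$. For general $x$ this rank is at most $\dim\operatorname{pr}_J(X)$, so $P_x\subseteq P_X$.

Conversely, let $\mathbf n\in P_X$. A general product of linear spaces of codimensions $n_1,\dots,n_p$ meets $X$ properly and only at smooth points. The intersection number is $1$, so the intersection is transversal at a single point $x'$ [Fu, Proposition 8.2]. Thus there are quotients of the spaces $T_{x_i'}\mathbb P^{m_i}$, of dimensions $n_i$, such that $T_{x'}X$ maps isomorphically onto their direct sum. This gives $\mathbf n\in P_{x'}$. Ranks of differentials are lower semicontinuous, so $\mathbf n\in P_x$ for general $x$. Hence $P_X=P_x$ for general $x$. ∎

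*Proof of Theorem A.* Let $Q$ be a polymatroid of rank $\rho$ on $[p]$. Let $\Psi_Q$ be the series $\Phi_{\mathcal T}$ whose first list is $(Q,U)$, with variables $x,y$, and whose second list is empty. The product $\Delta_\sigma$ is unchanged when the same quantity is added to every $t_i$. So Proposition 2.4 and equation (1) give
$$\begin{aligned}\Psi_Q&=x^\rho y^{p-1}\,C_Q\big(y^{-1}-x^{-1},\,t_1+x^{-1},\dots,t_p+x^{-1}\big)\\&=\sum_{\mathbf n\in Q}x^{|A(\mathbf n)|}y^{p-1-|A(\mathbf n)|}\prod_{i\notin A(\mathbf n)}(1+xt_i)^{n_i}\prod_{i\in A(\mathbf n)}(1+xt_i)^{n_i-1}(1+yt_i),\end{aligned}\tag{4}$$
where $A(\mathbf n)$ is computed in $Q$. By Proposition 2.8, $\mathcal R_{\mathbf N}\Psi_Q$ is denormalized Lorentzian for every $\mathbf N$.

*Part (1).* By (4) and (1), the coefficient of $x^\rho$ in $\Psi_Q$ is $y^{p-1}C_Q(y^{-1},\mathbf t)$. Take $Q=P^\vee$ and $\mathbf N=\mathbf m$. By (2), the coefficient of $x^\rho$ in $\mathcal R_{\mathbf m}\Psi_Q$ is
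$$y^{p-1}\,\mathbf s^{\mathbf m}\,C_{P^\vee}(y^{-1},\mathbf s^{-1})=B_{I_P}(y,\mathbf s).$$
It is denormalized Lorentzian by Remark 2.1. The stated inequalities follow, because a nonnegative symmetric matrix with at most one positive eigenvalue has nonpositive $2\times2$ principal minors.

Conversely, suppose that $B_I$ is denormalized Lorentzian. Then so is its coefficient of $t_0^{p-1}$. The support of that coefficient is the set of exponents of the minimal generators of $I$, so this set is a polymatroid.

*Part (2).* Take $\mathbf N=\mathbf 0$. By (4),
$$\mathcal R_{\mathbf 0}\Psi_Q=\sum_{\mathbf n\in Q}x^{|A(\mathbf n)|}\,y^{p-1-|A(\mathbf n)|}.$$
The coefficients of a bivariate denormalized Lorentzian polynomial are log-concave with no internal zeros. The choices $Q=P$ and $Q=P^\vee$ give the interior and exterior polynomials. Setting $\mathbf t=(1,\dots,1)$ in (1) and (2) gives
$$\sum_i\beta_i(I_P)z^i=\sum_{\mathbf n\in P^\vee}(1+z)^{|A(\mathbf n)|},$$
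so the $h_j$ are the coefficients of the exterior polynomial.

*Part (3).* Use Proposition 2.13 for linear polymatroids and Proposition 2.9 for matroids.

*Part (4).* The first polynomial is $C_{P_X}$, which is covered by Lemma 2.14 and part (3). By equation (2), the second differs by a power of $t_0$ from $B_I$ with $I=I_{P_X^\vee}$. It is covered by part (1) and Remark 2.1. ∎

**Example 2.15.** Let $I_P=(x_1,x_2)(x_1,x_3)(x_2,x_3)$. The bases of $P$ are $(1,1,1)$ and the six permutations of $(2,1,0)$. This polymatroid is realized by the three coordinate projections $K^3\to K^2$, and it is self-dual for the cage $(2,2,2)$. It is not a matroid and has no element of full rank, so it lies outside the cases treated in [EL]. Writing $F=\sum_{\mathbf n\in P}\mathbf t^{\mathbf n}$, we find
$$C_P=F+t_0(t_1+t_2+t_3)^2+t_0^2(t_1+t_2+t_3),$$
$$B_{I_P}=t_0^2F+t_0(t_1t_2+t_1t_3+t_2t_3)^2+t_1t_2t_3(t_1t_2+t_1t_3+t_2t_3).$$
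The coefficient matrices of $C_P$ at the monomial $t_0$ and of $B_{I_P}$ at the monomial $t_1t_2t_3$ are
$$\begin{pmatrix}0&1&1&1\\1&1&2&2\\1&2&1&2\\1&2&2&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&2&2&2\\2&0&1&1\\2&1&0&1\\2&1&1&0\end{pmatrix}.$$
Their eigenvalues are $-1,-1,(5\pm\sqrt{37})/2$ and $-1,-1,-2,5$, so each has exactly one positive eigenvalue. The total Betti numbers are $(7,9,3)$, and $(h_0,h_1,h_2)=(1,3,3)$.
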